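\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\triv}{\mathrm{triv}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\title{Integrals on Lie supergroups by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scheunert and Zhang proved that the Hopf superalgebra $A$ of functions attached to a
quasireductive Lie superalgebra $\g$ satisfying a trace condition has a non-zero left
integral, unique up to a scalar. We obtain existence and uniqueness from one count. Let
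$I$ be the space of integrals and let $P=U(\g)/U(\g)\g_0$. The space of invariant bilinear
forms on $P\times A$ has dimension $\dim P\cdot\dim I$ by the tensor identity, and
dimension $\dim P$ by Frobenius reciprocity. Hence $\dim I=1$. The proof uses no earlier
theorem on integrals, no Frobenius extensions and no trace condition. We also prove the
accompanying statements on density and two-sidedness.
\end{abstract}

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic zero. Let
$\g=\g_0\oplus\g_1$ be a finite-dimensional Lie superalgebra, with enveloping algebra $U$.
We assume that $\g$ is \emph{quasireductive}: the Lie algebra $\g_0$ is reductive, and its
centre acts diagonalizably on $\g_1$. Put
\[
 \lambda(X)=\tr(\ad X|_{\g_1})\qquad(X\in\g_0).
\]
Call a graded $\g$-module \emph{admissible} if it is finite-dimensional and semisimple over
$\g_0$. Let $A\subset U^*$ be the Hopf superalgebra of matrix coefficients
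$u\mapsto f(uv)$, where $V$ is admissible, $v\in V$ and $f\in V^*$. A linear form $\vp$ on
$A$ is a \emph{left integral} if $(\id\ot\vp)\Delta a=\vp(a)1_A$ for all $a\in A$. It is a
\emph{right integral} if $(\vp\ot\id)\Delta a=\vp(a)1_A$ for all $a\in A$.

\begin{theorem}
Let $\g$ be quasireductive.
\begin{enumerate}
\item[\textup{(a)}] The space of left integrals on $A$ is one-dimensional, and so is the
space of right integrals.
\item[\textup{(b)}] $A$ is dense in $U^*$: no non-zero element of $U$ is annihilated by all
of $A$.
\item[\textup{(c)}] Left and right integrals coincide if and only if $\lambda=0$. In
particular, they coincide if $\g$ is classical simple.
\end{enumerate}
\end{theorem}

The main theorem of Scheunert and Zhang \cite[Theorem 3]{SZ} is (a) and (b) under the
additional hypothesis $\lambda=0$. Their corollary adds the last sentence of (c).

\subsection*{Previous proofs}

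The proof in \cite{SZ} uses the theorem of Bell and Farnsteiner \cite{BF} that $U$ is a
twisted Frobenius extension of $U(\g_0)$. This yields an invariant in $U/U\g_0$. A theorem
of \cite{SZ0} combines that invariant with the Haar integral of the even part to give a
non-zero integral on $A$. Uniqueness is reduced by bosonization to Sullivan's theorem for
ordinary Hopf algebras \cite{Su}.

Masuoka \cite[Proposition 7.5]{Ma} and Masuoka, Shibata and Shimada
\cite[Theorem 3.7]{MSS} showed that an affine algebraic supergroup has a non-zero integral
exactly when its even part does. No trace condition is needed. The paper \cite{MSS} also
gives an explicit formula and a criterion for two-sidedness, and it again takes uniqueness
from Sullivan's theorem. Serganova, Sherman and Vaintrob \cite[\S\S3--5]{SSV} treat
homogeneous spaces of quasireductive supergroups. They prove existence by Berezin
integration over a compact form, and uniqueness from the non-degeneracy of the pairing that
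an integral defines.

The shortest earlier route that we know starts from the fact that modules induced from
$\g_0$ are projective among admissible modules (see \cite{BKN,Se}, and compare
\cite[\S2]{AC}). After bosonizing, one applies two general theorems. The first says that a
Hopf algebra with a non-zero finite-dimensional projective comodule has a non-zero integral
(see \cite{Lin,AC}). The second is Sullivan's uniqueness theorem. These theorems contain the
work. They have later proofs through the rational part of the dual algebra and the theory of
co-Frobenius coalgebras; see \cite{HH,Io,IR}.

\subsection*{What is new}

The contribution of this note is the proof of (a) in Section~\ref{count}. It replaces the
separate existence and uniqueness arguments by the single equation
\[
 \dim P\cdot\dim I=\dim P,\qquad P=U/U\g_0 .
\]
It uses none of the results just listed. In particular, it needs neither an invariant in
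$P$, nor a Haar or Berezin integral, nor the theory of projective comodules, nor
bosonization. We do not claim as new the removal of the trace condition or the criterion in
(c), since both are known for algebraic supergroups.

The ingredients are classical. Finding the dimension of a space of integrals by cancelling
a finite dimension goes back to Larson and Sweedler \cite{LS}, who treated
finite-dimensional Hopf algebras. For the tensor identity (Step 2 below), and its use in
relating vector-valued integrals to scalar ones, see \cite{HH}, where the identity is
credited to Doi. Dimensions of spaces of vector-valued integrals are studied in \cite{Io}.
Our observation is that, for the one module $P$, the relevant dimension can be computed
exactly before anything is known about integrals.

\section{Conventions}

We use the Koszul sign rule. The symbol $\Hom$ includes both even and odd maps, and $\dim$
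is the ordinary dimension. We quote two textbook facts.

\begin{itemize}
\item \emph{The PBW theorem} \cite{Sch}. If $x_1,\dots,x_m$ is a basis of $\g_1$, the
products $x_{i_1}\cdots x_{i_j}$ with $i_1<\dots<i_j$ form a basis of $U$ as a right
$U(\g_0)$-module. Also, the supersymmetrization map $\mathrm{Sym}(\g)\to U$, which
preserves coproducts, is bijective.
\item \emph{Complete reducibility} \cite[Ch.~I, \S6]{Bou}. A finite-dimensional module over
a reductive Lie algebra is semisimple if and only if the centre acts diagonalizably.
\end{itemize}

By the second fact, admissible modules are closed under direct sums, tensor products and
duals. This is why $A$ is a Hopf superalgebra. Its operations are
\[
 (ab)(u)=(a\ot b)(\Delta u),\qquad 1_A=\ve,\qquad
 (\Delta a)(u\ot u')=a(uu'),\qquad Sa=a\circ S,
\]
where $\ve$ is the counit of $U$. Since $S$ is an involutive anti-automorphism,
$\vp\mapsto\vp\circ S$ exchanges left and right integrals.

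The matrix coefficients of an admissible module $V$ make it a right $A$-comodule. The
coaction $\rho(v)=\sum v_{(0)}\ot v_{(1)}$ is determined by
\begin{equation}\label{action}
 uv=(-1)^{|u||v|}\sum v_{(0)}\,v_{(1)}(u)\qquad(u\in U,\ v\in V).
\end{equation}
The same formula with $\rho=\Delta$ makes $A$ a $U$-module. Explicitly,
\[
 (ua)(u')=(-1)^{|u|}a(u'u).
\]
Elements of $\g$ are primitive, so they act on $A$ by superderivations. In other words,
the multiplication $A\ot A\to A$ is a $\g$-map.

If $W$ is a finite-dimensional semisimple $\g_0$-module, placed in even degree, then
$\Ind W=U\ot_{U(\g_0)}W$ is admissible. Indeed, as a $\g_0$-module it is a quotient of
$\bigoplus_{j\le m}\g_1^{\ot j}\ot W$. In particular,
\[
 P=\Ind k=U/U\g_0
\]
is admissible, of dimension $d=2^m$. Let $e\in P$ be the class of $1$.

\section{Existence and uniqueness}\label{count}

\begin{proof}[Proof of \textup{(a)}]
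Let $I$ be the space of right integrals. It suffices to show that $\dim I=1$.

\medskip\noindent
\emph{Step 1: $I=\Hom_\g(A,k)$.}
Evaluate the equation $(\vp\ot\id)\Delta a=\vp(a)1_A$ at $u\in U$. By \eqref{action}, it
becomes $(-1)^{|u||a|}\vp(ua)=\ve(u)\vp(a)$. This holds for all $u$ and $a$ exactly when
$\vp(\g A)=0$.

\medskip\noindent
\emph{Step 2: $\Hom_\g(P\ot A,k)\cong I^{\oplus d}$.}
Let $P_\triv$ be the superspace $P$ with the zero action of $\g$. Coassociativity says that
$\rho\colon P\to P_\triv\ot A$ is a $\g$-map. The multiplication of $A$ is also a $\g$-map.
Hence so is
\[
 T\colon P\ot A\to P_\triv\ot A,\qquad p\ot a\mapsto\sum p_{(0)}\ot p_{(1)}a .
\]
By the antipode axiom, $T$ has the inverse $p\ot a\mapsto\sum p_{(0)}\ot S(p_{(1)})a$. So
$P\ot A$ is a direct sum of $d$ copies of $A$, up to parity, and Step 1 applies.

\medskip\noindent
\emph{Step 3: $\dim\Hom_\g(P\ot A,k)=d$.}
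A $\g$-map out of $P$ is determined by the image of $e$, which can be any $\g_0$-invariant
vector. Therefore
\[
 \Hom_\g(P\ot A,k)\cong\Hom_\g(P,A^*)\cong(A^*)^{\g_0}=(A/\g_0A)^* .
\]
For $V$ admissible and $f\in V^*$, the map $v\mapsto(u\mapsto f(uv))$ is a $\g_0$-map
$V\to A$. The images of these maps cover $A$. So $A$ is semisimple over $\g_0$, and
$A=A^{\g_0}\oplus\g_0A$. Finally,
\[
 A^{\g_0}=\{a\in A: a(U\g_0)=0\}=P^* ,
\]
because every $f\in P^*$, viewed as the function $u\mapsto f(ue)$ on $U$, is a matrix
coefficient of the admissible module $P$. Thus $\dim A/\g_0A=d$.

\medskip
Steps 2 and 3 give $d\cdot\dim I=d$. Since $0<d<\infty$, we conclude that $\dim I=1$.
\end{proof}

\section{Density}

We use the standard argument that an element of least degree in the annihilator of $A$ is
primitive.

\begin{proof}[Proof of \textup{(b)}]
Let $U_n$ be the span of the products of at most $n$ elements of $\g$. Suppose that
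$0\ne u\in U_n$ is annihilated by $A$, with $n$ minimal. Since $\ve(u)=0$, we have $n\ge1$
and
\[
 t:=\Delta u-u\ot1-1\ot u\in U_{n-1}\ot U_{n-1}.
\]
For $a,b\in A$ we have $(a\ot b)(t)=(ab)(u)-a(u)b(1)-a(1)b(u)=0$. By minimality, $A$
restricts onto $U_{n-1}^*$. Hence $t=0$, that is, $u$ is primitive.

It follows from PBW that $u\in\g$. Indeed, in $\mathrm{Sym}(\g)$ the coproduct followed by
the product is multiplication by $2^j$ in degree $j$, so primitive elements have degree one.

Write $u=X+y$ with $X\in\g_0$ and $y\in\g_1$. Let $W$ be the direct sum of the trivial
$\g_0$-module, the adjoint module, and the characters in a basis of
$(\g_0/[\g_0,\g_0])^*$. It is non-zero, faithful and semisimple. As $\Ind W$ is admissible,
$u$ acts on it by zero, so
\[
 0=u(1\ot w)=1\ot Xw+y\ot w\qquad(w\in W).
\]
By PBW, $y=0$ and $XW=0$. Thus $u=0$, a contradiction.
\end{proof}

This completes the proof of \cite[Theorem 3]{SZ}.

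\section{Two-sidedness}

Part (a) compared dimensions across an isomorphism. Part (c) follows by comparing traces
across the same isomorphism.

\begin{proof}[Proof of \textup{(c)}]
Let $\vp$ span $I$. It is homogeneous, because $I$ is graded and one-dimensional. For
$u\in U$, define $D_u\colon A\to A$ by $(D_ua)(u')=a(uu')$. The value of
$(\id\ot\vp)\Delta a$ at $u$ is $\vp(D_ua)$. So $\vp$ is a left integral exactly when
$\vp\circ D_y=0$ for all $y\in\g$.

Each $D_y$ commutes, in the ordinary sense, with the action of $\g$ on $A$, and so preserves
$\g A$. Hence $\vp\circ D_y=\chi(y)\vp$ for a linear form $\chi$ on $\g$. By parity,
$\chi(\g_1)=0$. Since $D_{uu'}=D_{u'}D_u$, we also have $\chi([\g,\g])=0$. If $\g$ is
classical simple, then $\g=[\g,\g]$, so $\chi=0$ and $\vp$ is two-sided.

For the general criterion, we show that $\chi(X)=\lambda(X)$ for $X\in\g_0$. Define
\[
 \beta\colon A^{\g_0}\to P,\qquad \beta(a)=\sum e_{(0)}\,\vp(e_{(1)}a).
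\]
The invariant forms on $P_\triv\ot A$ are the forms $p\ot a\mapsto f(p)\vp(a)$ with
$f\in P^*$. The isomorphisms of Steps 2 and 3 send this form to
$f\circ\beta\in(A^{\g_0})^*$. Hence $\beta$ is bijective.

Coassociativity gives $\sum Xe_{(0)}\ot e_{(1)}=\sum e_{(0)}\ot D_Xe_{(1)}$, and $D_X$ is an
even derivation of $A$. Therefore
\[
 X\beta(a)+\beta(D_Xa)=\sum e_{(0)}\,\vp\bigl(D_X(e_{(1)}a)\bigr)=\chi(X)\beta(a).
\]
On $A^{\g_0}=P^*$, the operator $D_X$ is the transpose of $X|_P$. Applying $\beta^{-1}$ and
taking ordinary traces, we get
\[
 2\tr(X|_P)=d\,\chi(X).
\]
By PBW, the $\g_0$-module $P$ has a filtration whose associated graded module is
$\bigwedge\g_1$. Each $x_i$ occurs in half of the $d$ basis monomials, so
$\tr(X|_P)=d\,\lambda(X)/2$. Thus $\chi(X)=\lambda(X)$.
\end{proof}

\begin{remark}
The count of Section~\ref{count} also proves (a) for every Hopf subsuperalgebra
$B\subset A$. The subspace $B^{\g_0}\subset P^*$ contains $\ve$ and is stable under all
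$D_u$. So it is the dual of a non-zero quotient module $Q$ of $P$. The matrix coefficients
of $Q$ are the functions $u\mapsto b(uu')$ with $b\in B^{\g_0}$ and $u'\in U$, and they lie
in $B$. For homogeneous $\psi\in(B^*)^{\g_0}$ and $b\in B$, the function
$u\mapsto(u\psi)(b)$ equals $\pm\sum\psi(b_{(1)})Sb_{(2)}$ and vanishes on $U\g_0$. It
therefore lies in $B^{\g_0}=Q^*$. Thus every $\g$-map $P\to B^*$ factors through $Q$, and
Steps 1--3 apply with $(B,Q)$ in place of $(A,P)$.
\end{remark}

\end{document}
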